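\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CM}{\mathbb C}\newcommand{\RM}{\mathbb R}\newcommand{\ZM}{\mathbb Z}
\newcommand{\TM}{\mathbb T}\newcommand{\FM}{\mathbb F}\newcommand{\HM}{\mathbb H}
\newcommand{\KM}{\mathbb K}\newcommand{\SM}{\mathbb S}
\newcommand{\Aa}{\mathcal A}\newcommand{\Jj}{\mathcal J}\newcommand{\Hh}{\mathcal H}
\newcommand{\Cc}{\mathcal C}\newcommand{\Ss}{\mathcal S}\newcommand{\Ww}{\mathcal W}
\newcommand{\Gg}{\mathcal G}\newcommand{\As}{\mathfrak A}
\newcommand{\tM}{\widetilde M}\newcommand{\tN}{\widetilde N}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Str}{Str}
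\DeclareMathOperator{\End}{End}\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Def}{Def}\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\ev}{\mathrm{ev}}\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\tind}{\mathrm{ind}_{\mathrm{top}}}

\title[An index theorem for lattice defects]{An index theorem for dislocations, disclinations and their networks in topological insulators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dislocations and disclinations change the lattice itself, which places them outside the space-adiabatic theory of bulk-defect correspondence. We prove an index theorem for arbitrary networks of such defects. It holds in every dimension and all ten Altland--Zirnbauer classes, for periodic and aperiodic materials with a finite point group. The invariants of the defect modes are topological indices, over the link of the defect, of a symbol canonically attached to the bulk. A secondary theorem expresses fractional charges of crystal defects by $\eta$-invariants. We deduce that a three-dimensional time-reversal invariant insulator with an orientation-preserving space group is stably atomic exactly when none of its straight line defects carries a protected helical mode. We also derive one formula for all planar disclinations, and find a defect without holonomy that binds the charge $1/12$ in four dimensions.
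\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $V=\RM^d$, let $K$ be a finite group with a homomorphism $K\to O(d)$, and let $\Omega$ be a compact metric space with a continuous action of $V\rtimes K$. Translations are written $\omega\mapsto\omega+v$. A homogeneous material with hull $\Omega$ and point group $K$ is described by the crossed product $C(\Omega)\rtimes(V\rtimes K)$ over $\FM=\RM$ or $\CM$. We present this algebra by kernels. Let $W$ be the regular representation of $K$ over $\FM$, or a multiple of it. Then $\Aa_1$ denotes the $C^*$-completion of the continuous, compactly supported, $K$-equivariant functions $a\colon\Omega\times V\to\End W$. In the configuration $\omega$ they act on $L^2(V;W)$ by
$$(a\psi)(y)=\int_V a(\omega+y,v)\,\psi(y+v)\,dv .$$
A gapped Hamiltonian whose internal symmetries commute with $V\rtimes K$ defines a class $x\in K_i(\Aa_1)$, where $\FM$ and $i$ encode the Altland--Zirnbauer class \cite{Kel,AMZ}. For instance, A and AIII have $\FM=\CM$ and $i=0,1$, while D and AII have $\FM=\RM$ and $i=2,4$.

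\begin{example}\label{ex:crystal}
A \emph{crystal} is given by a discrete group $\Gamma$ acting properly and cocompactly on $V$ by isometries. The action may have a finite kernel, as for double groups. Choose a normal subgroup $L$ that acts faithfully as a lattice of translations, and put $K=\Gamma/L$ and $\Omega=\TM:=V/L$. Then $\Aa_1$ consists of $\Gamma$-invariant operators and is Morita equivalent to $C^*(\Gamma)$. We place a tight-binding model in $\Aa_1$ by replacing each site with a small, smooth, normalized radial bump function. Disordered, modulated and quasiperiodic materials have larger hulls.
\end{example}

Polo Ojito, Prodan and Stoiber \cite{OPS} computed the complex invariants of defects that modulate the couplings on the fixed lattice $\ZM^d$. They left open the treatment of defects that modify the lattice \cite[Sec.~7.2]{OPS}, and of real and equivariant invariants \cite[Sec.~5]{OPS}. For a lattice with defects we use the following notion.

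\begin{definition}\label{def:sample}
A \emph{sample} is a proper geodesic metric space $X$ with a closed non-empty subset $Z$, the \emph{defect set}, and the following structure on $M=X\setminus Z$. We write $\rho=\dist(\cdot,Z)$.
\begin{enumerate}[\rm(a)]
\item $M$ is a flat Riemannian $d$-manifold with a principal $K$-bundle $\tM\to M$ and a parallel, orthonormal, $K$-equivariant frame $T\tM\simeq\tM\times V$. Following $v\in V$ for unit time leads from $p\in\tM$ to a point $p+v$, which exists if $|v|<\rho(p)$.
\item There is a continuous $K$-equivariant map $\varphi\colon\tM\to\Omega$, the \emph{order parameter}, such that
$$\delta(r,s)=\sup\big\{\dist\big(\varphi(p+v),\varphi(p)+v\big): |v|\le r,\ \rho(p)\geq s\big\},\qquad r<s,$$
tends to zero as $s\to\infty$ for each fixed $r$, and as $r\to0$ for $s=1$.
\end{enumerate}
The sample is \emph{exact} if $\delta=0$.
\end{definition}

\begin{example}\label{ex:volterra}
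Consider a crystal in $d=3$ and an orientation-preserving $\gamma\in\Gamma$. In suitable cylindrical coordinates $\gamma$ acts as $(r,\phi,z)\mapsto(r,\phi+\phi_0,z+b)$ with $0<\phi_0\le2\pi$. Let $X_\gamma$ be the quotient of the universal cover of $\{r\geq1\}$ by this map, with $Z=\{r=1\}$. Gluing $K\times\{r>1\}$ by means of $\gamma$ gives $\tM$, and $\varphi$ is the position modulo $L$. This exact sample is the \emph{straight line defect with holonomy $\gamma$}. It is a screw dislocation, a wedge disclination or a dispiration, according as $\gamma$ is a translation, a rotation or a screw rotation. For a double group, replacing $\gamma$ by $-\gamma$ inserts a flux $\pi$.
\end{example}

\begin{example}
More generally, glue copies of the cells of a $\Gamma$-invariant tessellation along their faces by elements of $\Gamma$, in any locally finite connected pattern, and let $Z$ contain the points where the result is not locally the perfect crystal. This produces networks with junctions, bent and linked lines, and boundaries.
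\end{example}

\begin{example}\label{ex:modulated}
The elementary codimension $n$ defect of \cite{OPS} has $X=V$, $Z=\RM^{d-n}$ and $\Omega=\TM\times\SM^{n-1}$, where the second component of $\varphi$ is the direction transverse to $Z$. A dislocation in a planar quasicrystal has $X=V$, $Z=\{0\}$, a linear flow on $\Omega=\RM^D/\ZM^D$, and $\varphi(p)=\frac{\arg p}{2\pi}\,b+p$ with $b\in\ZM^D$. These samples are not exact.
\end{example}

The wave functions of a sample are sections of $\Ww=\tM\times_KW$, that is, equivariant functions on $\tM$. We put $\Hh=L^2(M;\Ww)\oplus\Hh_Z$, where $\Hh_Z$ is any representation of $C_0(Z)$ and holds the degrees of freedom of the core. Let $C^*(X)$ be the closure of the locally compact operators of finite propagation on $\Hh$. Let $\Jj$ be the closure of those supported within bounded distance of $Z$, which is an ideal. Away from $Z$, a bulk kernel can be transplanted to the sample:
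\begin{equation}\label{eq:transplant}
(a^M\psi)(p)=\int_V a(\varphi(p),v)\,\psi(p+v)\,dv .
\end{equation}
Lemma~\ref{lem:Phi} shows that this defines a homomorphism $\tau\colon\Aa_1\to C^*(X)/\Jj$.

\begin{definition}
The \emph{defect map} of the sample is $\Def=\partial\circ\tau_*\colon K_i(\Aa_1)\to K_{i-1}(\Jj)$.
\end{definition}

If a Hamiltonian on the sample respects the internal symmetries and agrees with the transplant of a gapped $h$ modulo $\Jj$, then $\Def[h]$ is its boundary class in the usual sense \cite{OPS,AMZ}. A non-zero class forces spectrum into the bulk gap. When $[h]$ is defined relative to an on-site reference Hamiltonian, the latter is assumed to extend invertibly to the core.

Numerical invariants come from coordinates along the defect. Let $g\colon X\to\RM^{n-1}$ be Lipschitz and proper on $Z$, where $n\geq1$. As $\epsilon\to0$, the maps $T\otimes f\mapsto f(\epsilon g)T$ form an asymptotic morphism from $\Jj\otimes C_0(\RM^{n-1})$ to the compact operators $\KM$. Pairing with the Bott class of $\RM^{n-1}$ gives
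$$\Ind_g\colon K_{i-1}(\Jj)\to K_{i-n}(\FM).$$
For a point defect, $n=1$, $\Jj=\KM$, and this is the index of the zero modes. For a line defect, $n=2$, and it is the net number of chiral modes in class A or the parity of the number of helical pairs in class AII. For $X_\gamma$ we use $g=z-b\phi/\phi_0$.

Fix $s\geq1$ and consider the shell $M_s=\{s<\rho<2s\}$. The map $(\rho,g)\colon M_s\to(s,2s)\times\RM^{n-1}$ is proper. A regular fibre $N$ of a properly homotopic smooth map will be called a \emph{link}. It is a closed manifold with $TN\oplus\RM^n\simeq\tN\times_KV$, where $\tN=\tM|_N$. For a single line it is a Burgers circuit.

On the bulk side, Section~\ref{sec:field} constructs a natural isomorphism
$$\sigma\colon K_i(\Aa_1)\to KR_K^{-i}(\Omega\times V^*),$$
where the involution reverses the momentum in $V^*$. For $\FM=\CM$ read $K$ for $KR$. We call $\sigma(x)$ the \emph{symbol} of $x$. Its pull-back by $\varphi$ is a class on $(\tM\times V^*)/K=T^*M$ with compact support in the fibres. With the Bott class $\beta_n$ of $\RM^n$ and the topological index of Atiyah and Singer, we set
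\begin{equation}\label{eq:top}
\langle\sigma(x),N\rangle=\tind^{N\times\RM^n}\big(\beta_n\cdot\varphi^*\sigma(x)|_N\big)\in K_{i-n}(\FM).
\end{equation}
Here is the main result.

\begin{theorem}\label{th:index}
For every sample, every $x\in K_i(\Aa_1)$ and every $s\geq1$:
\begin{enumerate}[\rm(i)]
\item The class $\Def(x)$ is the semiclassical quantization of $\beta_1\cdot\varphi^*\sigma(x)$ on the shell $M_s$, in the sense of \eqref{eq:class} below.
\item For every $g$ as above and every associated link $N$,
$$\Ind_g\Def(x)=\langle\sigma(x),N\rangle .$$
\end{enumerate}
\end{theorem}

Thus the index depends only on the bordism class of $N$ with its order parameter and framing. In particular, indices add when defects fuse and are conserved at junctions. For a crystal, the order parameter on $N$ amounts to the holonomy $\pi_1(N)\to\Gamma$.

Many crystalline insulators have no protected defect modes, but their defects bind fractional charges. To describe these, take $\FM=\CM$, a crystal and an exact sample. A \emph{Burgers surface of width $\ell$} is a smooth closed hypersurface $N\subset M$ bounding a compact region $C\subset X$, such that $\rho>\ell$ on $N$ and the balls of radius $\ell$ about points of $N$ are isometric to Euclidean balls. Its \emph{collar} is $N_\ell=\{\dist(\cdot,N)\le\ell/2\}$. The outer normal $\mathbf n$ is a $V$-valued function on $\tN$, and we call $N$ \emph{balanced} if $\int_{\tN}\mathbf n\,dS=0$. This holds automatically if $K$ fixes no non-zero vector. It fails for a planar dislocation, whose charge involves the polarization and need not be quantized.

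Charges are measured by macroscopic averaging over a unit cell \cite{BBR}. Fix a $K$-invariant $w\in C_c^\infty(V)$ with $\sum_{a\in L}w(\cdot+a)=1/\vol\TM$. Let $\chi(p)=\int w(v)1_C(p+v)\,dv$ on the collar and $\chi=1_C$ elsewhere. We consider sequences of samples with balanced Burgers surfaces, such that $\ell\to\infty$ and $\vol N_\ell\le\ell^c$ for some constant $c$. A quantity is \emph{negligible} if it decays faster than every power of $\ell$.

\begin{theorem}\label{th:charge}
Let $h$ be a $\Gamma$-invariant tight-binding Hamiltonian of finite range, $\Delta$ a compact interval in a gap of $h$, and $P$ the Fermi projection. On each sample let $H$ be a tight-binding Hamiltonian that agrees with the transplant of $h$ on the collar. Assume that the $H$ have uniformly bounded range and norm, and finitely many orbitals in each bounded set. Let $\Pi=1(H<\mu)$, where $\mu\in\Delta$ has distance at least $\ell^{-c}$ from the spectrum of $H$.
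\begin{enumerate}[\rm(i)]
\item Modulo integers and negligible terms, $\Tr(\chi\Pi)$ depends only on the collar and on $[P]\in K_0(\Aa_1)$.
\item Let $d$ be even and let $K$ preserve the orientation. Then $\sigma[P]$ is the symbol of a $K$-invariant Dirac operator on a graded Clifford module $E\to\TM$. Let $Y=Y_-\cup N_\ell\cup Y_+$ be a compact oriented Riemannian manifold obtained by attaching $Y_-$ to the inner and $Y_+$ to the outer side of the collar. Suppose that $\varphi^*E$ and its connection are extended to $Y$, with product structure near $\partial Y$. Put $\chi=1$ on $Y_-$ and $\chi=0$ on $Y_+$. Then, up to a negligible term,
\begin{equation}\label{eq:charge}
\Tr(\chi\Pi)\;\equiv\;\int_Y\chi\,\widehat A(Y)\ch(E/\SM)\;-\;\xi(\partial Y\cap Y_-)\mod\ZM .
\end{equation}
Here $\ch(E/\SM)$ is the twisting Chern character, and $\xi=\frac12(\eta+\dim\Ker)$ refers to the boundary Dirac operator.
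\end{enumerate}
\end{theorem}

Such a $Y$ always exists: enlarge the collar slightly and deform the geometry near its boundary. Nothing is assumed about the region enclosed by the collar, which may contain any number of defects.

Our third result says how much of the bulk topology line defects can see. A projection in $\Aa_1$ is \emph{atomic} if it is a direct sum of finite-rank projections supported in small disjoint balls that are permuted by $\Gamma$. A class is \emph{stably atomic} if it is an integer combination of classes of atomic projections. Fragile phases are of this kind.

\begin{theorem}\label{th:detect}
Let $\Gamma$ be the double group of any of the $65$ orientation-preserving space groups in $d=3$, and let $x\in K_4(\Aa_1)$ be the class of a spin-$\frac12$ insulator in class {\rm AII}. Then $x$ is stably atomic if and only if $\Ind_g\Def(x)\in\ZM_2$ vanishes for every straight line defect $X_\gamma$, $\gamma\in\Gamma$. Finitely many $\gamma$, depending only on $\Gamma$, suffice.
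\end{theorem}

For the other space groups, the theorem applies to the orientation-preserving subgroup. Section~\ref{sec:app} contains its proof, a Chern number form of Theorem~\ref{th:index}, the planar disclination formulas, and the charge $1/12$. All results concern free fermions with a spectral gap in the bulk. Mobility gaps and antiunitary holonomies are not treated.

We now turn to earlier work. Kubota \cite{Kub} proved the correspondence for a screw dislocation in $\ZM^3$, in complex and real K-theory; see \cite{HMT} for a different model of that defect. Prodan \cite{Pro} attached a KK-class to a lattice defect and studied a square lattice with one disclination, including numerical examples. We are not aware of an earlier formula for general defect geometries, in either the primary or the secondary setting.

In physics, dislocation modes go back to \cite{RZV} and the adiabatic classification to \cite{TK}. Planar disclination indices were derived from Wannier functions and generating models in \cite{TH,BTH,LZBH}; see also \cite{ZMNB}. We give these a uniform proof and do not claim the planar formulas themselves as new. Disclination modes in groups generated by translations and one rotation were analyzed in \cite{GFL}. Describing defects by order parameters or by gauge fields for $\Gamma$ is standard \cite{Mer,TE}, and the cell decomposition behind Theorem~\ref{th:detect} is that of \cite{SHQFH,SXG}.

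The continuous field that we use is a variant of those in \cite{ENN,Con,OPS}. Transplanting operators modulo an ideal is a technique from coarse index theory \cite{GWY,Kub}. The proof of Theorem~\ref{th:index} joins the two in one family with two parameters. The published results on which we rely are stated in Appendix~\ref{app}.

\section{A continuous field for the bulk symbol}\label{sec:field}

Let $\Aa^c$ consist of the continuous, compactly supported, $K$-equivariant kernels $a\colon[0,1]\times\Omega\times V\to\End W$, with
\begin{align*}
(ab)(t,\omega,v)&=\int a(t,\omega,v')\,b(t,\omega+tv',v-v')\,dv',\\
a^*(t,\omega,v)&=a(t,\omega+tv,-v)^* .
\end{align*}
We use the norm $\|a\|_1=\int\sup_{t,\omega}\|a(t,\omega,v)\|\,dv$. The enveloping $C^*$-algebra $\Aa$ is a matrix algebra over $C([0,1]\times\Omega)\rtimes(V\rtimes K)$, where $v$ acts by $(t,\omega)\mapsto(t,\omega+tv)$. In particular, every $\|\cdot\|_1$-bounded $*$-homomorphism from $\Aa^c$ to a $C^*$-algebra extends to $\Aa$.

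Write $\ev_t\colon\Aa\to\Aa_t$ for evaluation. The fibre $\Aa_1$ is the bulk algebra. The Fourier transform in $v$ identifies $\Aa_0$ with the equivariant functions in $C_0(\Omega\times V^*,\End W)$. In the real case these take values in the complexification and satisfy $f(\omega,-\xi)=\overline{f(\omega,\xi)}$. Hence $K_i(\Aa_0)=KR_K^{-i}(\Omega\times V^*)$.

\begin{proposition}\label{prop:symbol}
Both $\ev_0$ and $\ev_1$ induce isomorphisms in K-theory.
\end{proposition}

\begin{proof}
Their kernels are matrix algebras over the crossed products of $C_0((0,1]\times\Omega)$ and $C_0([0,1)\times\Omega)$ by $V\rtimes K$. Both coefficient algebras are $K$-equivariantly contractible. By (A1), the kernels have vanishing K-theory.
\end{proof}

We define $\sigma=(\ev_0)_*(\ev_1)_*^{-1}$. It is an equivariant Connes--Thom isomorphism. Unlike in \cite{OPS}, no scaling action on $\Omega$ is required, because it is the group $V$ that is rescaled.

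\section{Quantization on samples with defects}

Let $\Cc$ be the algebra of continuous functions on $[0,\infty]$ that vanish on $[0,1]$ and are constant on $[2,\infty]$. It contains the ideal $\Ss=C_0((1,2))$. The boundary map of
\begin{equation}\label{eq:cone}
0\to\Ss\otimes\Aa\to\Cc\otimes\Aa\to\Aa\to0
\end{equation}
is multiplication by a Bott class $\beta_1$. This fixes the sign of $\beta_1$, and we put $\beta_n=\beta_{n-1}\beta_1$.

Our parameter space is $\Sigma=(0,1]\times[1,\infty)$. A point $(t,s)$ leaves every compact subset of $\Sigma$ exactly when $t/s\to0$. For a $C^*$-algebra $B$ put $\As(B)=C_b(\Sigma,B)/C_0(\Sigma,B)$. For a Lipschitz function $u\in\Cc$ and a kernel $a\in\Aa^c$ supported in $|v|\le R$, define
\begin{equation}\label{eq:Phi}
\big(\Phi_{t,s}(u\otimes a)\psi\big)(p)=u\big(\rho(p)/s\big)\int a(t,\varphi(p),v)\,\psi(p+tv)\,dv ,
\end{equation}
and let this operator vanish on $\Hh_Z$. The formula makes sense for $tR<s$, hence outside a compact subset of $\Sigma$.

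\begin{lemma}\label{lem:Phi}
Formula \eqref{eq:Phi} defines a $*$-homomorphism $\Phi\colon\Cc\otimes\Aa\to\As(C^*(X))$ that maps $\Ss\otimes\Aa$ into $\As(\Jj)$. Moreover, \eqref{eq:transplant} defines a $*$-homomorphism $\tau\colon\Aa_1\to C^*(X)/\Jj$, and $\Phi_{1,s}(u\otimes a)=u(\infty)\,\tau(\ev_1a)$ modulo $\Jj$.
\end{lemma}

\begin{proof}
The map $p\mapsto p+v$ is injective and measure preserving on $\{\rho>|v|\}$. Therefore
\begin{equation}\label{eq:bound}
\Big\|\Phi_{t,s}\Big(\sum_ju_j\otimes a_j\Big)\Big\|\le\int\sup_{r,t',\omega}\Big\|\sum_ju_j(r)\,a_j(t',\omega,v)\Big\|\,dv .
\end{equation}
The operator \eqref{eq:Phi} preserves equivariant functions and has propagation at most $tR$. Its integral kernel is locally bounded, so it is locally compact. The substitution $v\mapsto v/t$ shows that it is norm-continuous in $(t,s)$. If $u\in\Ss$, it is supported in $\{\rho\le2s+R\}$ and lies in $\Jj$.

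By flatness, $(p+v')+v''=p+(v'+v'')$ whenever $|v'|+|v''|<\rho(p)$. So for small $t/s$ the product $\Phi_{t,s}(u\otimes a)\Phi_{t,s}(u'\otimes b)$ has the form \eqref{eq:Phi}, with integrand
$$\int u\big(\tfrac{\rho(p)}s\big)\,u'\big(\tfrac{\rho(p+tv')}s\big)\,a(t,\varphi(p),v')\,b\big(t,\varphi(p+tv'),v-v'\big)\,dv' .$$
Replacing $\rho(p+tv')$ by $\rho(p)$ costs $O(t/s)$. Replacing $\varphi(p+tv')$ by $\varphi(p)+tv'$ moves the argument of $b$ by at most $\delta(tR,s)$. If $t/s$ is small, then $s$ is large or $t$ is small, so $\delta(tR,s)\to0$ by Definition~\ref{def:sample}(b). Since $b$ is uniformly continuous, the product differs from $\Phi_{t,s}(uu'\otimes ab)$ by $o(1)$ in norm.

The adjoint of \eqref{eq:Phi} has the integrand $u(\rho(p+tv)/s)\,a(t,\varphi(p+tv),-v)^*$. The same two replacements turn it into that of $\Phi_{t,s}(\bar u\otimes a^*)$. So $\Phi$ is a $*$-homomorphism on a dense subalgebra, and it extends by \eqref{eq:bound} and the universal property.

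Finally, $\Phi_{1,s}(u\otimes a)$ modulo $\Jj$ is independent of $s$ and depends only on $u(\infty)$ and $\ev_1a$. It is $u(\infty)\tau(\ev_1a)$. Letting $s\to\infty$ in the estimates above shows that $\tau$ is a $*$-homomorphism, and it extends to $\Aa_1$ in the same way.
\end{proof}

Now fix $s$ and let $t\to0$. On this ray we may replace $a(t,\cdot,\cdot)$ by $a(0,\cdot,\cdot)$, so $\Phi$ becomes an asymptotic morphism from $\Ss\otimes\Aa_0$ to $\Jj$. It pulls a symbol back to $T^*M_s$ by $(\rho/s,\varphi)$ and then applies the usual semiclassical quantization with Planck constant $t$. We denote the induced map by
$$Q_s\colon K_*(\Ss\otimes\Aa_0)\to K_*(\Jj).$$

\section{Boundary maps and indices of defects}

\begin{proof}[Proof of Theorem~\ref{th:index}]
(i) The assertion is that
\begin{equation}\label{eq:class}
\Def(x)=Q_s\big(\beta_1\cdot\sigma(x)\big).
\end{equation}
Since $\Sigma\simeq[0,\infty)^2$, the algebra $C_0(\Sigma,B)$ is contractible. Hence $K_*(\As(B))\simeq K_*(C_b(\Sigma,B))$, and evaluation at the point $(1,s)$ gives a natural map $\kappa\colon K_*(\As(B))\to K_*(B)$. The functors $C_b(\Sigma,\cdot)$ and $\As$ are exact, so $\kappa$ commutes with boundary maps. Moreover, $\kappa$ can be computed after restricting to any closed ray in $\Sigma$ that starts at $(1,s)$.

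By Proposition~\ref{prop:symbol} there is $y\in K_i(\Aa)$ with $(\ev_1)_*y=x$ and $(\ev_0)_*y=\sigma(x)$. By Lemma~\ref{lem:Phi}, $\Phi$ maps the sequence \eqref{eq:cone} to
$$0\to\As(\Jj)\to\As(C^*(X))\to\As(C^*(X)/\Jj)\to0 .$$
Writing $\bar\Phi$ for the map of quotients, we get
$$\partial\,\kappa\,\bar\Phi_*(y)=\kappa\,\Phi_*(\beta_1y).$$
We compute the left side on the ray $\{1\}\times[s,\infty)$. There $\bar\Phi$ is the constant $\tau\circ\ev_1$, so the result is $\Def(x)$. We compute the right side on the ray $(0,1]\times\{s\}$, which gives $Q_s(\beta_1\sigma(x))$. This proves \eqref{eq:class}.

(ii) For $u\in\Ss$, $f\in C_c(\RM^{n-1})$ and $\epsilon\in(0,1]$ consider
$$\Psi_{t,\epsilon}(f\otimes u\otimes a)=f(\epsilon g)\,\Phi_{t,s}(u\otimes a).$$
These operators are compact, because $g$ is proper on every set $\{\rho\le r\}$. Since $|g(p+tv)-g(p)|=O(t)$, the two factors commute up to an error that vanishes as $t\to0$, uniformly in $\epsilon$. So $\Psi_{t,\epsilon}$ is an asymptotic morphism from $C_0(\RM^{n-1})\otimes\Ss\otimes\Aa_0$ to $\KM$ as $t\to0$, uniformly in $\epsilon$.

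After suspending, represent $\beta_n\sigma(x)$ by a projection $e$. For small $t$, the $\Psi_{t,\epsilon}(e)$ form a norm-continuous family of almost projections for all $\epsilon\in(0,1]$. They therefore define a single class. For fixed small $t$ and $\epsilon\to0$, this class is $\Ind_gQ_s(\beta_1\sigma(x))=\Ind_g\Def(x)$. For $\epsilon=1$ and $t\to0$, it is the semiclassical quantization of a compactly supported symbol on $T^*M_s$. By (A2),
$$\Ind_g\Def(x)=\tind^{M_s}\big((\rho/s,g)^*\beta_n\cdot\varphi^*\sigma(x)\big).$$
Replace $(\rho,g)$ by the smooth proper map that defines $N$. Represent $\beta_n$ with support in a ball about the regular value, so small that the map is a trivial bundle over it. The symbol is then supported over a tubular neighborhood $N\times\RM^n$. The topological index is compatible with open inclusions, and we obtain \eqref{eq:top}.
\end{proof}

\section{Fractional charges of defects}

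This section proves Theorem~\ref{th:charge}. We first construct an invariant of K-theory classes from idempotents that look like the bulk on the collar. We then evaluate it on Fermi projections and on Dirac operators.

The role of $w$ is the following. If $j$ is continuous on $\TM$ with mean $\langle j\rangle$, then $\int w(v)j(\omega-v)\,dv=\langle j\rangle$ for every $\omega$. Consequently, for a finite signed measure $\lambda$ on $\tM$ supported well inside the collar,
\begin{equation}\label{eq:average}
\int_{\tM}(w*\lambda)\;(j\circ\varphi)=\langle j\rangle\,\lambda(\tM),
\end{equation}
where $w*\lambda$ is the average used to define $\chi$.

Let $\Aa^\infty\subset\Aa_1$ be the algebra of kernels that are smooth in $\omega$ and Schwartz in $v$. For $a\in\Aa^\infty$ we define $a^M$ on the collar by \eqref{eq:transplant}, with the kernel smoothly cut off before $|v|=\ell/4$. We work on a Hilbert space
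$$\Hh_-\oplus L^2(N_\ell;\Ww)\oplus\Hh_+ ,$$
where $\Hh_\pm$ are arbitrary. Let $r$ be $2/\ell$ times the signed distance from $N$ on the collar, negative in $C$. Put $r=-1$, $\chi=1$ on $\Hh_-$ and $r=1$, $\chi=0$ on $\Hh_+$. For an interval $I$, write $1_I$ for the projection onto $\{r\in I\}$. We write $\approx$ for equality up to a negligible number, or up to an operator of negligible trace norm.

\begin{definition}
A \emph{realization} of $a\in\Aa^\infty$ is a uniformly bounded sequence of operators $T$ such that:
\begin{enumerate}[\rm(R1)]
\item $1_{[-1,1)}T$ and $T1_{[-1,1)}$ are trace class;
\item $1_IT1_{I'}\approx0$ for any two disjoint closed intervals $I,I'\subset[-1,1]$;
\item $1_IT1_I\approx1_Ia^M1_I$ for any closed interval $I\subset(-1,1)$.
\end{enumerate}
If $\mathfrak s$ is a scalar matrix and $T$ realizes the matrix $a$ entrywise, we say that $\mathfrak s+T$ realizes $\mathfrak s+a$. We put $\Tr_\chi(\mathfrak s+T)=\Tr(\chi T)$.
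\end{definition}

\begin{lemma}\label{lem:trace}
Every element has a realization. If $T,T'$ realize $a,b$, then $TT'$ realizes $ab$ and $\Tr_\chi[T,T']\approx0$.
\end{lemma}

\begin{proof}
A smooth kernel supported in a product of unit balls has trace norm bounded by a fixed $C^q$-norm. Since $\vol N_\ell\le\ell^c$, the part of $a^M$ with $|v|>\epsilon\ell$ is negligible for each $\epsilon>0$. It follows that the compression of $a^M$ to the collar realizes $a$.

For (R2) for a product, split the identity between $T$ and $T'$ at a point between $I$ and $I'$. Each of the two terms has a negligible factor. For (R3), take a closed interval $I'\subset(-1,1)$ containing $I$ in its interior. Then
$$1_ITT'1_I\approx1_Ia^M1_{I'}b^M1_I\approx1_I(ab)^M1_I,$$
because transplantation to an exact sample is multiplicative for kernels of short range.

Scalar matrices commute with $\chi$ and do not contribute to $\Tr_\chi[T,T']$. By (R1), this trace equals $\Tr([\chi,T]T')$. By (R2), $[\chi,T]\approx1_I[\chi,T]1_I$ for $I=[-\frac12,\frac12]$. The collar has no short geodesic loops, so (R3) gives
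$$\Tr([\chi,T]T')\approx\frac1{|K|}\int_{|v|<\ell/10}\int_{\tM}\big(\chi(p)-\chi(p+v)\big)\,j_v(\varphi(p))\,dp\,dv ,$$
where $j_v(\omega)=\tr\big(a(\omega,v)b(\omega+v,-v)\big)$ and $p$ runs over the lifted collar. By \eqref{eq:average} and the divergence theorem, the inner integral equals
$$\langle j_v\rangle\int_{\tM}\big(1_C(p)-1_C(p+v)\big)\,dp=\langle j_v\rangle\int_{\tN}v\cdot\mathbf n\,dS .$$
This vanishes because $N$ is balanced.
\end{proof}

\begin{proposition}\label{prop:invariant}
Let $e,e'$ be idempotent matrices over the unitization of $\Aa^\infty$. Suppose that they define the same class in $K_0(\Aa_1)$ after subtracting their scalar parts. If $T,T'$ are idempotent realizations of $e,e'$, then the distance from $\Tr_\chi T-\Tr_\chi T'$ to $\ZM$ is negligible.
\end{proposition}

\begin{proof}
We may assume that $T$ and $T'$ act on the same space, by enlarging $\Hh_\pm$ and extending each operator by its scalar part.

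Suppose first that $e=e'$. Then $B=T'-T$ realizes zero, so $1_IB\approx0\approx B1_I$ for closed $I\subset(-1,1)$. Let $\theta=1_{[-1,0]}$. By (R2), the commutators of $\theta$ with $T$ and $B$ are supported in $[-\frac12,\frac12]$ up to negligible terms. Hence $[\theta,B]$, $[\theta,T]B$ and $B[\theta,T]$ are negligible. For $T''=T+\theta B\theta$ we obtain
$$T''^2-T''\approx\theta\,(TB+BT+B^2-B)\,\theta=0 .$$
The Riesz idempotent
$$T'''=\tfrac12+\big(T''-\tfrac12\big)\big(1+4(T''^2-T'')\big)^{-1/2}$$
therefore satisfies $T'''\approx T''$. The difference $T'''-T$ of two idempotents is trace class, so its trace is an integer. This trace is $\approx\Tr(\theta B\theta)\approx\Tr(\chi B)$, as required.

In general, add scalar idempotents to $e$ and $e'$, and the same ones to $T$ and $T'$. This does not change $\Tr_\chi$. By (A3) we can arrange that $e'=ueu^{-1}$. After passing to $u\oplus u^{-1}$, the matrix $u$ is a product of elementary matrices. Realizing their off-diagonal entries gives an invertible realization $\hat u$ of $u$, whose inverse realizes $u^{-1}$. Then $\hat uT\hat u^{-1}$ is an idempotent realization of $e'$, and $\Tr_\chi(\hat uT\hat u^{-1})\approx\Tr_\chi T$ by Lemma~\ref{lem:trace}. The first case completes the proof.
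\end{proof}

\begin{lemma}\label{lem:fermi}
In the setting of Theorem~\ref{th:charge}, $P\in\Aa^\infty$ and $\Pi$ realizes $P$.
\end{lemma}

\begin{proof}
Write $P$ and $\Pi$ as integrals of resolvents over a contour through $\mu$. Choose it at distance bounded below from the spectrum of $h$, and with $\|(H-z)^{-1}\|=O(\ell^c)$. The matrix elements of $(h-z)^{-1}$ decay exponentially, uniformly on the contour. Hence $P\in\Aa^\infty$. Condition (R1) holds because there are finitely many orbitals in bounded sets.

Let $G_z$ be the transplant of $(h-z)^{-1}$. For closed $I\subset(-1,1)$ we have $1_IG_z(H-z)\approx1_I$ on the space of orbitals. Multiplying by the resolvent gives $1_I(H-z)^{-1}\approx1_IG_z$, and the adjoint statement holds too. This proves (R3), and it proves (R2) when one of the intervals lies in $(-1,1)$.

For general $I<I'$, let $\theta$ project onto the sites with $r\le r_0$, where $r_0$ lies between $I$ and $I'$. Then
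$$1_I(H-z)^{-1}1_{I'}=1_I(H-z)^{-1}[H,\theta](H-z)^{-1}1_{I'} .$$
The commutator is supported in a small interval about $r_0$, so the previous case applies.
\end{proof}

Proposition~\ref{prop:invariant} and Lemma~\ref{lem:fermi} prove Theorem~\ref{th:charge}(i).

\begin{proof}[Proof of Theorem~\ref{th:charge}(ii)]
Let $K'\to K$ be the double cover on which the action on $V$ lifts to $\mathrm{Spin}(d)$, and let $\SM$ be the spinor module. By the Thom isomorphism for $K'$, every class in $K^0_K(\TM\times V^*)$ is the symbol of a Dirac operator on a $K$-equivariant module $E=\SM\otimes E'$ with $E'$ graded. Choose such an $E$ for $\sigma[P]$, and let $D$ be the corresponding $\Gamma$-invariant Dirac operator on $V$.

Take an odd real function $F$ such that $F'$ is Schwartz, has compactly supported Fourier transform, and has integral $2$. Put $S=1-F^2$. On $E^+\oplus E^-$ define the idempotent
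$$e(D)=\begin{pmatrix}S^2&S(1+S)F\\ SF&1-S^2\end{pmatrix}(D).$$
The entries of $e(D)-(0\oplus1)$ are Schwartz functions of $D$ with compactly supported Fourier transforms. They have smooth kernels of finite range. Enlarge $W$, embed $E^\pm$ into $\TM\times W$, and extend $e(D)$ by $0$ and $1$ on the respective complements. By (A4) and Proposition~\ref{prop:symbol}, the class of $e(D)$ is $[P]$.

Let $D_Y$ be the Dirac operator on $Y$ with Atiyah--Patodi--Singer boundary conditions. These conditions do not couple different boundary components. The usual energy estimate, with weights constant on $Y_\pm$, shows that $e^{i\lambda D_Y}$ propagates through the collar with unit speed and agrees there with the transplanted wave operator. So $e(D_Y)$ is an idempotent realization of $e(D)$; in fact (R2) and (R3) hold exactly for large $\ell$. By Proposition~\ref{prop:invariant}, it remains to compute
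$$\Tr_\chi e(D_Y)=\Str\big(\chi S(D_Y)^2\big)$$
for one fixed sample with $\ell$ large.

Since $S(0)=1$, we can write $S(\lambda)^2-e^{-t\lambda^2}=\lambda k_t(\lambda)$ with $k_t$ odd and Schwartz. The supercommutator of $D_Y$ with $\chi k_t(D_Y)$ has zero supertrace. With $c$ denoting Clifford multiplication, this gives
\begin{equation}\label{eq:transgression}
\Str\big(\chi S(D_Y)^2\big)-\Str\big(\chi e^{-tD_Y^2}\big)=-\tfrac12\Str\big(c(d\chi)\,k_t(D_Y)\big).
\end{equation}
Outside the support of the Fourier transform of $S^2$, the Fourier transform of $k_t$ is the tail integral of a Gaussian of variance $2t$. Hence $k_t=k_t'+k_t''$, where $k'_t$ has Fourier support in an interval independent of $t$ and $Y$, and $k''_t\to0$ in the Schwartz space as $t\to0$. The contribution of $k_t''$ to \eqref{eq:transgression} tends to zero.

Near $N$, the operator $k_t'(D_Y)$ is the transplant of the periodic operator $k_t'(D)$. Its contribution therefore has the form $\sum_\nu\int_{\tM}\partial_\nu\chi\,(j_\nu\circ\varphi)$ with functions $j_\nu$ on $\TM$. We have $\partial_\nu\chi=-w*(\mathbf n_\nu\,dS)$, so this vanishes by \eqref{eq:average} and balance. Thus
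$$\Tr_\chi e(D_Y)=\lim_{t\to0}\Str\big(\chi e^{-tD_Y^2}\big),$$
and (A5) gives \eqref{eq:charge}.
\end{proof}

\begin{remark}
Theorem~\ref{th:charge}(ii) also determines the charge when $d$ is odd and $K$ preserves the orientation. Stack $q>2\ell$ uncoupled copies of the sample on $X\times\RM/q\ZM$, with $q=O(\ell)$. The charge of the stack is $q\Tr(\chi\Pi)$. Apply \eqref{eq:charge} for $q$ and $q+1$ and subtract.
\end{remark}

\section{Applications}\label{sec:app}

\subsection{Chern numbers over the link}

Let $\FM=\CM$ and $\Omega=\TM\times\Omega_0$, where $V$ acts trivially on the $K$-space $\Omega_0$. This describes a crystal whose couplings may be slowly modulated. Let $\hat\TM$ be the Brillouin torus. Forgetting $K$, a class $x$ defines $\bar x\in K^{-i}(\Omega_0\times\hat\TM)$, represented by the Bloch bundle or the Fermi unitary. Let $c$ be the first Chern class of the Poincar\'e bundle on $\TM\times\hat\TM$, whose sections over $\TM\times\{q\}$ are the Bloch functions of quasi-momentum $q$.

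\begin{proposition}
With a sign depending only on $d$, $n$ and $i$,
$$\Ind_g\Def(x)=\pm\frac1{|K|}\int_{\tN\times\hat\TM}(\varphi\times\mathrm{id})^*\big(\ch(\bar x)\,e^{-c}\big).$$
\end{proposition}

\begin{proof}
The Todd class of the flat bundle $TM\otimes\CM$ is $1$. So Theorem~\ref{th:index} and the cohomological index formula \cite{AS} give
$$\Ind_g\Def(x)=\pm\frac1{|K|}\int_{\tN}\varphi^*\int_{V^*}\ch\sigma(x).$$
After forgetting $K$ and taking the Bloch decomposition, $\sigma^{-1}$ is the index of families of operators on $\TM$ twisted by the Poincar\'e bundle. The index theorem for families gives $\ch(\bar x)=\pm\int_\TM e^c\int_{V^*}\ch\sigma(x)$. The transform $H^*(\TM)\to H^*(\hat\TM)$ with kernel $e^c$ is inverted, up to sign, by the one with kernel $e^{-c}$. Substituting proves the formula.
\end{proof}

For a dislocation, $\varphi^*c$ carries the Burgers vector, and one recovers its pairing with the weak invariants \cite{RZV,TK,Kub}. For a disclination cone, the $\TM$-component of $\varphi$ lifts to $V$ on $\tN$, so $\varphi^*c=0$.

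In particular, consider a modulated chiral Hamiltonian on a planar cone. Its zero-mode index is, up to sign, the three-dimensional winding number of the Fermi unitary over the bundle of Brillouin zones $(\tN\times\hat\TM)/K$. The elementary point defect of Example~\ref{ex:modulated} obeys the same formula, with the trivial bundle $\SM^1\times\hat\TM$. At the level of boundary maps, this is the connection with the cone of \cite{Pro} that is asked for in \cite[Sec.~7.2]{OPS}.

\subsection{Charges and Majorana modes at disclinations}

On a cone $X$ with $Z$ its tip, let $C$ be a ball of large radius about the tip. If $\nu$ is the bulk particle density, define the \emph{excess charge}
$$Q=\lim\Big(\Tr(\chi\Pi)-\nu\int_X\chi\Big)\in\RM/\ZM$$
as the radius tends to infinity. The spheres $\partial C$ are balanced. Since $\Jj=\KM$, the spectrum of $H$ in $\Delta$ is discrete, so Theorem~\ref{th:charge} applies with any $\mu$ that is not an eigenvalue.

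Write $U_\gamma$ for the unitary implementing $\gamma\in\Gamma$. If $\gamma$ fixes only the origin, put
$$t_\gamma=\frac1{|\det(1-\gamma)|}\sum_{q\in\hat\TM,\ \gamma q=q}\tr\big(U_\gamma(q)P(q)\big).$$

\begin{lemma}\label{lem:cone}
Let $d\geq2$ and let a finite subgroup $G\subset\Gamma$ act freely on $V\setminus\{0\}$. On the cone $V/G$, with any core, $Q=|G|^{-1}\sum_{\gamma\neq1}t_\gamma$.
\end{lemma}

\begin{proof}
By Theorem~\ref{th:charge}(i) we may choose the core. Take for $H$ the restriction of $h$ to the $G$-invariant vectors. Then $\Tr(\chi\Pi)=|G|^{-1}\sum_\gamma\Tr(\chi U_\gamma P)$, with the traces on the right taken on $V$. By \eqref{eq:average}, the term $\gamma=1$ is $\nu\int_X\chi$.

For $\gamma\ne1$, the blocks of $U_\gamma P$ between the cells $a,a'\in L$ have the form $b(a-\gamma a')$ with $b$ decaying exponentially. The trace therefore converges to $\sum_{a\in(1-\gamma)L}\tr b(a)$. The subgroup $(1-\gamma)L$ has index $|\det(1-\gamma)|$, and its annihilator consists of the fixed points of $\gamma$ in $\hat\TM$. Fourier inversion on $L/(1-\gamma)L$ gives $t_\gamma$.
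\end{proof}

Now let $d=2$, and let $\gamma$ be the counterclockwise rotation by $2\pi/n$ about a symmetry centre. Write $U=U_\gamma$ and suppose that $U^n=e^{2\pi in\vartheta}$ with $\vartheta$ rational. For $m\geq1$, the disclination $X_m$ is the cone of angle $2\pi m/n$. Its wave functions live on the universal cover of the punctured plane and are fixed by the $m$-th power of the lift of $U$. Let $\Ch$ be the Chern number of $P$, with the sign convention that the index class of $\bar\partial$ has $\Ch=1$.

\begin{proposition}\label{prop:planar}
On $X_m$, with any core,
\begin{equation}\label{eq:planar}
Q\;\equiv\;\frac mn\sum_{j=1}^{n-1}e^{-2\pi ij\vartheta}\,t_{\gamma^j}\;-\;\Ch\cdot\Big(m\vartheta+\frac{m-1}2\Big)\mod\ZM .
\end{equation}
Suppose in addition that $h$ and $H$ are in class {\rm D}, with $U$ commuting with the particle-hole conjugation. Let $h_0$ be an invariant on-site reference Hamiltonian that extends invertibly to the core. Then $\dim\Ker H\equiv2\big(Q(h)-Q(h_0)\big)$ modulo $2$.
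\end{proposition}

\begin{proof}
The unitary $U'=e^{-2\pi i\vartheta}U$ has order dividing $n$. With respect to $U'$, the symbol of $P$ is that of $\bar\partial$ twisted by an equivariant graded bundle $E'$, whose graded rank is $\Ch$. Passing back to $U$ twists $E'$ on $X_m$ by a flat line bundle, whose sections acquire the factor $e^{2\pi im\vartheta}$ around the tip.

Apply \eqref{eq:charge} with $Y_-$ a disc. The flat line bundle extends over the disc with $\int c_1\equiv-m\vartheta$. By Gauss--Bonnet, $\int\chi\,c_1(TY)=1-m/n$. The index density of the twisted $\bar\partial$ therefore gives
$$Q\equiv q_m-\Ch\,m\vartheta+\tfrac12\Ch\,\big(1-\tfrac mn\big),\qquad q_m=\int_Y\chi\,c_1(E')-\nu\int_{X_m}\chi .$$
Modulo integers, $\int_Y\chi\,c_1(E')$ is determined by the holonomy of $\det E'$ along an inner circle of the collar and by the curvature outside that circle. Both contributions, as well as $\int\chi$, are multiplied by $m$ under the covering $X_m\to X_1$. Hence $q_m\equiv mq_1$. Lemma~\ref{lem:cone}, applied to $U'$ and $m=1$, gives
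$$q_1\equiv\frac1n\sum_{j=1}^{n-1}e^{-2\pi ij\vartheta}\,t_{\gamma^j}-\tfrac12\Ch\,\big(1-\tfrac1n\big).$$
Substituting yields \eqref{eq:planar}.

In class D, take $\mu$ just above $0$. The particle-hole conjugation commutes with $\chi$ and exchanges the positive and negative spectral subspaces. So $2\Tr(\chi\Pi)-\Tr\chi$ converges to $\dim\Ker H$. For the reference Hamiltonian the same expression is zero. Both have the same density $\nu$, and subtracting proves the claim.
\end{proof}

For example, let $n=6$ and $\vartheta=0$, with $B$ occupied bands. Let $\delta_3$ be the multiplicity of the eigenvalue $1$ of $U^2$ among the occupied states at a corner of the Brillouin zone, minus that at the centre. Define $\delta_2$ likewise, using $U^3$ and the midpoint of an edge. Then \eqref{eq:planar} reads
$$Q\equiv m\Big(\frac{\delta_3}3+\frac{\delta_2}4-\frac B6\Big)-\frac{m-1}2\,\Ch .$$
The term with $B$ disappears if the charge is measured against ions at the sixfold centres rather than a uniform background. Indices of this kind are the subject of \cite{TH,BTH,LZBH}.

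\subsection{Line defects in three dimensions}

\begin{proof}[Proof of Theorem~\ref{th:detect}]
Let $-1\in\Gamma$ be the central element of the double group, and put $\bar K=K/\{\pm1\}$. We work in the direct summand of $\Aa$ obtained by replacing $W$ with the subspace on which $-1$ acts by a sign. Then $\bar K$ acts on $\End W$. Classes in $K_4$ are represented by projections over the tensor product with the quaternions $\HM$.

Suppose first that $x$ is the class of an atomic projection. Transplanting only the balls far from $Z$ gives a projection that lifts its image under $\tau$. So $\Def(x)=0$ on every exact sample. This proves one direction.

For the converse, choose a $\bar K$-invariant linear triangulation of $\TM$ in which the stabilizer of each simplex fixes it pointwise. Let $\TM^{(j)}$ be the skeleta of the dual cell decomposition. We show in turn that $\sigma(x)$ vanishes over $\TM^{(1)}$ and over $\TM^{(2)}$, and then identify $x$.

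\emph{Step 1.} Consider the link $N\simeq\SM^1$ of $X_\gamma$. Its framing identifies the restriction of $\sigma(x)$ with a class
$$y=y_0+\tilde y\in KR^{-4}(\SM^1\times V^*)=KO^{-1}(\SM^1)=KO^{-1}(\mathrm{pt})\oplus\widetilde{KO}{}^{-1}(\SM^1).$$
By Theorem~\ref{th:index}, the index of $X_\gamma$ is the push-forward $\pi_!y\in KO^{-2}(\mathrm{pt})=\ZM_2$. On the reduced summand, $\pi_!$ is the suspension isomorphism.

The sample $X_{-\gamma}$ differs from $X_\gamma$ only in that $\Ww$ is tensored with the M\"obius bundle $\mathfrak m$. The class $\mathfrak m-1$ generates $\widetilde{KO}{}^0(\SM^1)$, and products of reduced classes on $\SM^1$ vanish. The two indices therefore differ by
$$\pi_!\big(y_0(\mathfrak m-1)\big)=\eta\,y_0,$$
where $\eta$ generates $KO^{-1}(\mathrm{pt})$. Multiplication by $\eta$ is an isomorphism from $KO^{-1}(\mathrm{pt})$ to $KO^{-2}(\mathrm{pt})$. If both indices vanish, then $y_0=0$ and hence $\tilde y=0$.

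\emph{Step 2.} A non-trivial orientation-preserving isometry of $\RM^3$ fixes at most a line. So $\bar K$ acts freely on $\TM^{(1)}$, and the quotient is a finite connected graph $\Gg$. Since $H^2(\Gg;\ZM_2)=0$, the $\bar K$-bundle $\TM^{(1)}\to\Gg$ lifts to a $K$-bundle. The associated $V$-bundle is orientable, hence trivial. This identifies the K-group of symbols over $\TM^{(1)}$ with $KO^{-1}(\Gg)$.

An element of $KO^{-1}(\Gg)$ vanishes if its pull-backs to a finite set of loops generating $\pi_1(\Gg)$ vanish. Each loop carries a $K$-bundle with an equivariant map to $\TM$. Such data are classified up to homotopy by a conjugacy class in $\pi_1(\TM\times_KEK)=\Gamma$. So each loop is equivalent to the link of some $X_\gamma$. If the indices of these finitely many $X_{\pm\gamma}$ vanish, Step 1 shows that $\sigma(x)$ vanishes over $\TM^{(1)}$.

\emph{Step 3.} An open dual $2$-cell is equivariantly homeomorphic to the normal plane $V_e$ of an edge $e$. Its stabilizer $K_e$ acts trivially along the edge. The equivariant Real Thom isomorphism \cite{At} gives
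$$KR^{-4}_{K_e}(V_e\times V^*)\simeq KR^{-4}_{K_e}(\RM^*)\simeq K_3(\RM[K_e]).$$
The group algebra $\RM[K_e]$ is a sum of matrix algebras over $\RM$, $\CM$ and $\HM$, and $K_3$ of each of these is zero. By exactness, $\sigma(x)$ vanishes over $\TM^{(2)}$.

\emph{Step 4.} By exactness again, $\sigma(x)$ comes from a class supported over the open dual $3$-cells. We may shrink these to small disjoint balls about the vertices. Let $\Aa'\subset\Aa$ be generated by the kernels supported where the segment from $\omega$ to $\omega+tv$ lies in one of the balls. Its fibre at $0$ is the algebra of symbols over the balls. Its fibres for $t>0$ are all the algebra $\Aa_1'$ of invariant direct sums of compact operators on the balls.

The kernel of $\ev_0$ on $\Aa'$ is the contractible algebra $C_0((0,1])\otimes\Aa'_1$. So the class lifts to $K_4(\Aa')$. By Proposition~\ref{prop:symbol}, $x$ lies in the image of $K_4(\Aa_1')=K_0(\Aa_1'\otimes\HM)$. This group is generated by atomic projections.
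\end{proof}

\subsection{A defect without holonomy}

Theorem~\ref{th:charge} also detects defects that have neither a Burgers vector nor a Frank angle. Let $d=4k$ and $\Gamma=\ZM^d$. Take an immersion $\SM^{d-1}\to V$ and thicken it to an immersion of $\SM^{d-1}\times[-1,1]$. Dilate it by a large factor, and pull back the metric and the lattice. The result is a finite exact sample with trivial holonomy, whose defect set consists of the two boundary spheres.

The middle sphere is a Burgers surface of width proportional to the dilation, and it is balanced by Stokes' theorem. The number of sites is polynomial in $\ell$, so Fermi levels $\mu$ as in Theorem~\ref{th:charge} exist.

The immersion frames $T\SM^{d-1}\oplus\RM$. Comparing with the framing of the round sphere gives an element of $\pi_{d-1}(SO(d))$, and hence a stable class $j\in\pi_{d-1}(SO)\simeq\ZM$. By Smale's theorem \cite{Sm}, every $j$ occurs.

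\begin{proposition}
Let $h$ have top Chern number $\pm1$ and all lower Chern numbers zero. Let $h_0$ be on-site with the same density, and let $\Pi$, $\Pi_0$ be the Fermi projections on the sample. Then, up to a negligible term,
$$\Tr\chi(\Pi-\Pi_0)\;\equiv\;\pm\,j\,a_k\frac{|B_{2k}|}{4k}\mod\ZM ,$$
where $B_{2k}$ is the Bernoulli number, $a_k=2$ for odd $k$ and $a_k=1$ for even $k$. In particular, the charge is $\pm j/12$ for $d=4$ and $\pm j/240$ for $d=8$.
\end{proposition}

\begin{proof}
Chern numbers classify $K^0(\hat\TM)$. The index of the untwisted Dirac operator on $V$ has Chern character $\int_\TM e^c$, which is $\pm$ the top generator. So this index equals $\pm([P]-[P_0])$. We can therefore take $E=E_0\oplus\SM$, where $E_0$ represents $\sigma[P_0]$ and $\SM$ carries the appropriate grading.

Cap off both boundary spheres with discs to obtain $Y$. Since $\varphi$ factors through $V$, the twisting bundle of $E_0$ is trivial on the sample and extends to $Y$. Subtracting the two instances of \eqref{eq:charge} leaves $\pm\int_Y\chi\,\widehat A(Y)$.

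On the sample the framing is parallel. So this integral is the $\widehat A$-number of the inner disc relative to the framing of its boundary. The relative Pontryagin number is $p_k=\pm j\,a_k(2k-1)!$, the decomposable terms vanish, and the coefficient of $p_k$ in $\widehat A$ is $-|B_{2k}|/(2\,(2k)!)$; see \cite{MK}. This gives the stated value.
\end{proof}

Up to sign, this charge is the complex $e$-invariant of the framed sphere \cite{Ad}. It is unaffected by anything that is done inside the inner boundary.

\appendix

\section{K-theory and index theory}\label{app}

We collect the published results used above. A real $C^*$-algebra has vanishing K-theory if its complexification does \cite{Sch}.

\medskip\noindent
(A1) The group $G=V\rtimes K$ is amenable and almost connected, with maximal compact subgroup $K$. Hence restriction $KK^G(A,B)\to KK^K(A,B)$ is an isomorphism for separable $G$-algebras \cite[\S5]{Kas}. If $B$ is $K$-equivariantly contractible, its identity therefore vanishes in $KK^G(B,B)$. By descent, $K_*(B\rtimes G)=0$.

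\medskip\noindent
(A2) For a Riemannian manifold $M'$, semiclassical quantization is an asymptotic morphism from $C_0(T^*M')$ to $\KM(L^2(M'))$. It induces the analytic index on K-theory with compact supports \cite[II.5]{Con}, \cite{Hig}, which equals the topological index. The same holds with coefficients in a vector bundle, for families over a compact space, and in $KR$-theory \cite[I, IV, V]{AS}. Higher degrees are covered by families over spheres.

\medskip\noindent
(A3) The smooth crossed product $\Aa^\infty$ is dense in $\Aa_1$ and stable under holomorphic functional calculus \cite{Schw}. So the inclusion induces an isomorphism on $K_0$.

\medskip\noindent
(A4) For a Dirac operator $D$ and a Schwartz function $f$, the family $f(tD)$ is, as $t\to0$, asymptotic in norm to the semiclassical quantization of $f$ applied to the principal symbol of $D$ \cite{Hig}. Thus $t\mapsto e(tD)$ extends to an idempotent over the unitization of $\Aa$, and its class at $t=0$ is the symbol class of $D$.

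\medskip\noindent
(A5) Let $D_Y$ be a Dirac operator with Atiyah--Patodi--Singer conditions on a compact even-dimensional manifold $Y$ with product structure near the boundary. As $t\to0$, its heat kernel agrees, up to exponentially small errors, with the interior heat kernel patched to those of the half-cylinders over the boundary components. Each component contributes $-\xi$ to the constant term of the supertrace \cite[\S\S2--4]{APS}. Together with the local index theorem, this shows that for $\chi$ locally constant near $\partial Y$ the constant term of $\Str(\chi e^{-tD_Y^2})$ is
$$\int_Y\chi\,\widehat A(Y)\ch(E/\SM)-\sum_{Y'\in\pi_0(\partial Y)}\chi(Y')\,\xi(Y').$$

\begin{thebibliography}{99}

\bibitem{Ad} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966).

\bibitem{AMZ} A. Alldridge, C. Max, M.~R. Zirnbauer, \emph{Bulk-boundary correspondence for disordered free-fermion topological phases}, Commun. Math. Phys. 377 (2020).

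\bibitem{At} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. 19 (1968).

\bibitem{APS} M.~F. Atiyah, V.~K. Patodi, I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry. I}, Math. Proc. Cambridge Philos. Soc. 77 (1975).

\bibitem{AS} M.~F. Atiyah, I.~M. Singer, \emph{The index of elliptic operators I, III, IV, V}, Ann. of Math. 87 (1968) and 93 (1971).

\bibitem{BBR} A. Baldereschi, S. Baroni, R. Resta, \emph{Band offsets in lattice-matched heterojunctions}, Phys. Rev. Lett. 61 (1988), 734.

\bibitem{BTH} W.~A. Benalcazar, J.~C.~Y. Teo, T.~L. Hughes, \emph{Classification of two-dimensional topological crystalline superconductors and Majorana bound states at disclinations}, Phys. Rev. B 89 (2014), 224503.

\bibitem{Con} A. Connes, \emph{Noncommutative Geometry}, Academic Press, 1994.

\bibitem{ENN} G.~A. Elliott, T. Natsume, R. Nest, \emph{The Heisenberg group and K-theory}, K-Theory 7 (1993).

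\bibitem{GFL} M. Geier, I.~C. Fulga, A. Lau, \emph{Bulk-boundary-defect correspondence at disclinations in rotation-symmetric topological insulators and superconductors}, SciPost Phys. 10 (2021), 092.

\bibitem{GWY} G. Gong, Q. Wang, G. Yu, \emph{Geometrization of the strong Novikov conjecture for residually finite groups}, J. Reine Angew. Math. 621 (2008).

\bibitem{HMT} K.~C. Hannabuss, V. Mathai, G.~C. Thiang, \emph{T-duality simplifies bulk-boundary correspondence: the parametrised case}, Adv. Theor. Math. Phys. 20 (2016).

\bibitem{Hig} N. Higson, \emph{On the K-theory proof of the index theorem}, Contemp. Math. 148 (1993).

\bibitem{Kas} G.~G. Kasparov, \emph{Equivariant KK-theory and the Novikov conjecture}, Invent. Math. 91 (1988).

\bibitem{Kel} J. Kellendonk, \emph{On the $C^*$-algebraic approach to topological phases for insulators}, Ann. Henri Poincar\'e 18 (2017).

\bibitem{Kub} Y. Kubota, \emph{The bulk-dislocation correspondence for weak topological insulators on screw-dislocated lattices}, J. Phys. A 54 (2021), arXiv:2103.13277.

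\bibitem{LZBH} T. Li, P. Zhu, W.~A. Benalcazar, T.~L. Hughes, \emph{Fractional disclination charge in two-dimensional $C_n$-symmetric topological crystalline insulators}, Phys. Rev. B 101 (2020), 115115.

\bibitem{Mer} N.~D. Mermin, \emph{The topological theory of defects in ordered media}, Rev. Mod. Phys. 51 (1979).

\bibitem{MK} J. Milnor, M. Kervaire, \emph{Bernoulli numbers, homotopy groups, and a theorem of Rohlin}, Proc. ICM 1958.

\bibitem{OPS} D. Polo Ojito, E. Prodan, T. Stoiber, \emph{A space-adiabatic approach for bulk-defect correspondences in lattice models of topological insulators}, arXiv:2410.24097.

\bibitem{Pro} E. Prodan, \emph{Topological lattice defects by groupoid methods and Kasparov's KK-theory}, J. Phys. A 54 (2021), arXiv:2104.02029.

\bibitem{RZV} Y. Ran, Y. Zhang, A. Vishwanath, \emph{One-dimensional topologically protected modes in topological insulators with lattice dislocations}, Nature Phys. 5 (2009).

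\bibitem{Sch} T. Schick, \emph{Real versus complex K-theory using Kasparov's bivariant KK-theory}, Algebr. Geom. Topol. 4 (2004).

\bibitem{Schw} L.~B. Schweitzer, \emph{Spectral invariance of dense subalgebras of operator algebras}, Internat. J. Math. 4 (1993).

\bibitem{SXG} K. Shiozaki, C.~Z. Xiong, K. Gomi, \emph{Generalized homology and Atiyah--Hirzebruch spectral sequence in crystalline symmetry protected topological phenomena}, Prog. Theor. Exp. Phys. (2023).

\bibitem{Sm} S. Smale, \emph{The classification of immersions of spheres in Euclidean spaces}, Ann. of Math. 69 (1959).

\bibitem{SHQFH} Z. Song, S.-J. Huang, Y. Qi, C. Fang, M. Hermele, \emph{Topological states from topological crystals}, Sci. Adv. 5 (2019).

\bibitem{TH} J.~C.~Y. Teo, T.~L. Hughes, \emph{Existence of Majorana-fermion bound states on disclinations and the classification of topological crystalline superconductors in two dimensions}, Phys. Rev. Lett. 111 (2013), 047006.

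\bibitem{TK} J.~C.~Y. Teo, C.~L. Kane, \emph{Topological defects and gapless modes in insulators and superconductors}, Phys. Rev. B 82 (2010), 115120.

\bibitem{TE} R. Thorngren, D.~V. Else, \emph{Gauging spatial symmetries and the classification of topological crystalline phases}, Phys. Rev. X 8 (2018), 011040.

\bibitem{ZMNB} Y. Zhang, N. Manjunath, G. Nambiar, M. Barkeshli, \emph{Fractional disclination charge and discrete shift in the Hofstadter butterfly}, Phys. Rev. Lett. 129 (2022), 275301.

\end{thebibliography}

\end{document}
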